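\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
Finite differences of complex eigenenergies and of Coulomb gas charges:\\
limit laws at every temperature
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section{Abstract}
The eigenenergies of the complex Ginibre ensemble form a planar Coulomb gas at inverse temperature $\beta=2$. Their second and higher differences are studied for every $\beta>0$. A uniform local limit theorem is proved for the joint density of any fixed number of differences. The number of differences in an arbitrary set is shown to obey a law of large numbers as soon as its expected value diverges. On the finest scale the differences converge to a Poisson process. None of the limits depends on the temperature. In particular, the smallest of all second differences, multiplied by $N$, converges to a complex Gaussian variable with density $e^{-|y|^2/8}/8\pi$. An asymptotic homogenization law follows for all orders $p\ge2$ and all temperatures.

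\section{Introduction}
A standard model of a dissipative quantum system takes its Hamiltonian from the complex Ginibre ensemble of $N\times N$ matrices \cite{Ginibre,Haake}. We consider, more generally, $N$ unit charges $Z_1,\dots,Z_N\in\C$ with joint density
\begin{equation}
P_\beta=\frac{e^{-\beta U}}{\int e^{-\beta U}},\qquad
U(z_1,\dots,z_N)=-\sum_{i<j}\ln|z_i-z_j|+\frac12\sum_i|z_i|^2,
\label{gas}
\end{equation}
where $\beta=1/k_BT>0$. The case $\beta=2$ is the distribution of the Ginibre eigenenergies, and then \cite{Ginibre}
\begin{equation}
\int e^{-2U}=\pi^N\prod_{j=1}^N j!.
\label{ginibre}
\end{equation}
The labels of the charges are exchangeable. The differences of order $p$ are
\begin{equation}
\Delta^pZ_1=\sum_{j=0}^p(-1)^{p-j}\binom pj Z_{j+1},\qquad
\Delta^2Z_1=Z_3-2Z_2+Z_1 .
\end{equation}

Duras \cite{Duras2000,Duras2003} introduced $\Delta^2Z_1$ for $\beta=2$. For $N=3$ he found its density, $(|y|^4+24)e^{-|y|^2/6}/576\pi$. He formulated a homogenization law, according to which the density of the second difference is largest at the origin. He also gave a formula for general $N$. That formula retains only the identity permutation in the three-point determinant (Eqs.\ (23) and (24) of \cite{Duras2000}), so it describes three independent draws from the level density and is not exact. For $N=3$ such draws give $\E|\Delta^2Z_1|^2=12$, while the true value is $15$. We do not use it.

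Later work on three-level quantities has concentrated on the complex spacing ratio of neighbouring levels \cite{Sa,Akemann,Kawabata}. For first differences, Shi and Jiang \cite{Shi} proved that the smallest spacings of the Ginibre ensemble have Poisson statistics, and Charlier \cite{Charlier} extended this to general potentials at $\beta=2$. For general $\beta$, Thoma \cite{Thoma} showed that the smallest spacing has order $N^{-1/(2+\beta)}$. For Hermitian matrices, Riddell and Pagliaroli \cite{Riddell} observed Poisson statistics of sums of levels numerically.

We determine the limiting statistics of the set of all second differences, taken over all triples of charges, and likewise for every higher order. We know of no published limit theorem for this set, even at $\beta=2$. For general $\beta$ there is no determinantal formula, and there is also a physical obstacle. The gas is expected to have a crystalline phase at low temperature (see the discussion in \cite{LebleDLR}). The second differences of a perfect lattice lie on a lattice, and all our theorems would fail for it. We overcome this with a quantitative argument of Mermin--Wagner type. Its closest predecessors are Lebl\'e's results on translation invariance of the plasma \cite{LebleHU,LebleDLR}.

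\section{Second Difference Distributions}
Fix $k\ge3$ and nonzero complex numbers $a_1,\dots,a_k$. For a $k$-tuple $I=(i_1,\dots,i_k)$ of distinct labels define
\begin{equation}
W_I=\ell(Z_{i_1},\dots,Z_{i_k}),\qquad \ell(z_1,\dots,z_k)=\sum_{j=1}^k a_jz_j .
\end{equation}
The difference of order $p\ge2$ is a special case with $k=p+1$. Let $g$ be the density of $\ell(V_1,\dots,V_k)$, where the $V_j$ are independent and uniform in the unit disk. It is radial, Lipschitz and compactly supported. Let $f_{N,m}$ be the continuous joint density of $W_{I_1},\dots,W_{I_m}$ for $m$ disjoint tuples. Put
\[
\alpha=\min(\beta,1),\qquad c_m=\frac{\alpha}{4(\alpha+m)} .
\]
Throughout, constants $C$ may depend on $\beta$, $\ell$, $m$ and the orders of the moments considered. The number $N$ exceeds a threshold depending on the same data.

\begin{theorem}[local limit law]\label{local}
For every $\beta>0$ and $m\ge1$,
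\begin{equation}
\sup_{w\in\C^m}\Big|N^mf_{N,m}(w)-\prod_{r=1}^m g\big(w_r/\sqrt N\big)\Big|\le C(\ln N)^{-c_m}.
\end{equation}
\end{theorem}

The condition $k\ge3$ cannot be dropped. The density of $\Delta^1Z_1$ vanishes at the origin, whereas the corresponding $g(0)$ is $1/\pi$.

The next two theorems concern a single spectrum. For a Borel set $\Omega\subset\C$ of area $|\Omega|$, let $\xi(\Omega)$ be the number of tuples $I$ with $W_I\in\Omega$.

\begin{theorem}[all scales]\label{lln}
For every $\beta>0$ and every Borel set $\Omega$ of finite area,
\begin{equation}
\E\Big(\xi(\Omega)-N^{k-1}\!\int_\Omega g\big(w/\sqrt N\big)d^2w\Big)^2
\le C\Big[\frac{(N^{k-1}|\Omega|)^2}{(\ln N)^{c_2}}+N^{k-1}|\Omega|\Big].
\end{equation}
\end{theorem}

Thus the count is asymptotically deterministic whenever $N^{k-1}|\Omega|\to\infty$ and $g(w/\sqrt N)$ is bounded away from zero on $\Omega$.

The remaining scale is $\varepsilon_N=N^{-(k-1)/2}$. Here trivial repetitions must be removed. Let $w_N/\sqrt N\to x\in\C$, where either $w_N=0$ for all $N$ or $|w_N|\ge1$ for all $N$. Let $\Gamma$ be the group of permutations $\gamma$ of $\{1,\dots,k\}$ for which there is a constant $\lambda_\gamma$ with
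\[
\ell(z_{\gamma(1)},\dots,z_{\gamma(k)})\equiv\lambda_\gamma\,\ell(z_1,\dots,z_k),\qquad \lambda_\gamma w_N=w_N .
\]
Necessarily $|\lambda_\gamma|=1$.

\begin{theorem}[Poisson law]\label{poisson}
Let $\beta>0$. Let $\Omega_1,\dots,\Omega_s$ be disjoint bounded Borel sets, each invariant under multiplication by every $\lambda_\gamma$. Then the integers $\xi(w_N+\varepsilon_N\Omega_t)/|\Gamma|$, $t=1,\dots,s$, converge jointly in distribution to independent Poisson variables with means $g(x)|\Omega_t|/|\Gamma|$.
\end{theorem}

Take $\ell=\Delta^p$ and $w_N=0$. For even $p$, the group $\Gamma$ is generated by the exchanges of equal coefficients, so $|\Gamma|=2^{p/2}$ and all $\lambda_\gamma=1$. For odd $p$, it consists of the identity and the reversal, so $|\Gamma|=2$. Let $d_1\le d_2\le\dots$ be the moduli of all $p$th differences, one for each $\Gamma$-orbit of tuples. Theorem \ref{poisson}, applied to annuli, gives
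\begin{equation}
\frac{\pi g(0)}{|\Gamma|}\,N^p\,(d_1^2,\dots,d_j^2)\ \Longrightarrow\ (e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_j),
\label{order}
\end{equation}
where the $e_i$ are independent exponential variables of mean one.

For the second difference,
\begin{equation}
g(x)=\frac1{4\pi}\,\mathbb P\big(|V_1+V_3-x|\le2\big),\qquad g(0)=\frac1{4\pi}.
\end{equation}
Hence the points $N(Z_i-2Z_j+Z_l)$, with $i<l$ and $j\ne i,l$, converge to a Poisson process in $\C$ of intensity $1/8\pi$. Let $Y$ be the one of smallest modulus. By (\ref{order}) and rotation invariance, the limiting densities of $Y$, of its real and imaginary parts, and of its radius and angle are, for every $\beta>0$,
\begin{eqnarray}
& & f_Y(y)=\frac1{8\pi}e^{-|y|^2/8},\qquad
f_{{\rm Re}Y}(t)=f_{{\rm Im}Y}(t)=\frac{1}{\sqrt{8\pi}}e^{-t^2/8},\\
& & f_{|Y|}(r)=\frac r4e^{-r^2/8}\quad(r\ge0),\qquad f_{{\rm Arg}Y}(\phi)=\frac1{2\pi}.
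\nonumber
\end{eqnarray}

\section{Derivation of the Distributions}
We first bound the energy and the correlation functions. We then show that the density of the differences is H\"older continuous, that it is almost constant over bounded distances, and that its averages over large disks are given by $g$. Together these facts give Theorem \ref{local}, from which the other two theorems follow.

Let $B_r(x)$ be the closed disk of radius $r$ about $x$, and let $B_r=B_r(0)$. Put
\[
X=\sum_i\delta_{Z_i},\qquad \D=B_{\sqrt N},\qquad \mu=\pi^{-1}1_\D,\qquad G(z)=-\ln|z| .
\]
Fix a smooth radial probability density $\sigma$ supported in $B_{1/2}$, and let $\sigma_r(z)=r^{-2}\sigma(z/r)$. The smeared net charge, its potential and its energy are
\[
\nu=\sigma*(X-\mu),\qquad h=G*\nu,\qquad \En=\int h\,\nu=\frac1{2\pi}\int|\nabla h|^2 .
\]
Here $-\dv\nabla h=2\pi\nu$ and $\int\nu=0$. We also use
\[
n(x)=X(B_1(x)),\qquad n_*=\sup_xn(x),\qquad Q=\frac1N\int n(x)^2d^2x .
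\]
We write $(N)_s=N(N-1)\cdots(N-s+1)$. The $s$-point correlation function is $\rho_s=(N)_s\int P_\beta\,d^2z_{s+1}\cdots d^2z_N$.

\subsection{Energy}
\begin{lemma}\label{energy}
For every $q\ge1$ we have $\E\En^q\le CN^q$. For $r\ge C\sqrt N$ we have $\mathbb P(\max_i|Z_i|\ge r)\le e^{-\beta r^2/32}$.
\end{lemma}

\begin{proof}
By Newton's theorem,
\[
G*\mu(z)+\tfrac12|z|^2=\tfrac N2-\tfrac N2\ln N+\zeta(z),
\]
where $\zeta=0$ on $\D$, and $\zeta=\frac12[|z|^2-N-N\ln(|z|^2/N)]\ge\frac12(|z|-\sqrt N)^2$ outside $\D$. Put $G_\sigma=G*\sigma*\sigma$ and $K=G-G_\sigma$. The kernel $K$ is nonnegative, integrable and supported in $B_1$. Writing $X=\mu+(X-\mu)$ in (\ref{gas}) gives
\begin{eqnarray}
U&=&U_N+\sum_i\zeta(z_i)+\frac12\En+\sum_{i<j}K(z_i-z_j)\nonumber\\
& &-\sum_iK*\mu(z_i)+\frac12\int(K*\mu)\,d\mu-\frac N2G_\sigma(0),
\label{split}
\end{eqnarray}
with $U_N=\frac38N^2-\frac14N^2\ln N$. Hence $U-U_N\ge\sum_i\zeta(z_i)+\En/2-CN$.

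Let $\psi(b)=\ln\big(N^{-N}\int e^{-b(U-U_N)}\big)$. Since $\int e^{-b\zeta}\le C_bN$, we have $\psi(b)\le C_bN$ for every $b>0$. Equation (\ref{ginibre}) and Stirling's formula give $\psi(2)=O(N)$. If $\beta\neq2$, the number $2$ lies strictly between $\beta$ and one of the numbers $1,3$. Convexity of $\psi$ therefore gives $\psi(\beta)\ge-CN$ for every $\beta$. Thus
\[
\E\exp\Big(\frac\beta4\En+\frac\beta2\sum_i\zeta(Z_i)\Big)\le e^{CN+\psi(\beta/2)-\psi(\beta)}\le e^{CN}.
\]
Both claims follow from Markov's inequality, since $\zeta(z)\ge|z|^2/8$ for $|z|\ge2\sqrt N$.
\end{proof}

\subsection{Correlation functions}
Put $\omega(z)=e^{-|z|/\sqrt N}$, so that $\int\omega=2\pi N$.

\begin{lemma}\label{corr}
For fixed $s$ and $q$, and for $|z_1-z_1'|\le1$,
\begin{eqnarray}
& &\rho_s(z_1,\dots,z_s)\le C\prod_{j=1}^s\omega(z_j),\label{bound}\\
& &|\rho_s(z_1,z_2,\dots,z_s)-\rho_s(z_1',z_2,\dots,z_s)|\le C|z_1-z_1'|^\alpha\prod_{j=2}^s\omega(z_j),\label{holder}\\
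& &\E Q^q\le C,\qquad \E n_*^q\le CN^{1/20}.\label{moments}
\end{eqnarray}
\end{lemma}

\begin{proof}
Regard $P_\beta$ as a function of one variable $z$, with the others fixed. For any $z_0$ it has the form $|f(z)|^\beta e^{-\beta|z-z_0|^2/2}$ with $f$ entire. Since $|f|^\beta$ is subharmonic,
\begin{equation}
P_\beta(z_0)\le A\int_{B_1(z_0)}P_\beta,\qquad A=e^{\beta/2}/\pi .
\label{mean}
\end{equation}
Similarly, $\sup_{B_2(z_0)}|f|^\beta\le C\int_{B_3(z_0)}P_\beta$. Cauchy's estimate for $f'$ then gives
\begin{equation}
|P_\beta(z)-P_\beta(z_0)|\le C|z-z_0|^\alpha\int_{B_3(z_0)}P_\beta\qquad(|z-z_0|\le1).
\label{cauchy}
\end{equation}
Applying (\ref{mean}) in $s$ variables and then H\"older's inequality, we get
\begin{equation}
\rho_s(z_1,\dots,z_s)\le A^s\,\E\prod_jn(z_j)\le A^s\prod_j\big(\E n(z_j)^s\big)^{1/s}.
\label{rho-n}
\end{equation}
In particular $\rho_s\le A^s\Lambda_s$, where $\Lambda_s=\sup_x\E n(x)^s\le N^s$.

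Let $z_1,\dots,z_s\in B_1(x)$. Replace each of them by $z_j+4e^{i\theta_j}$, with independent uniform angles. The average of $\ln|z_j+4e^{i\theta_j}-y|$ is $\ln\max(4,|z_j-y|)$, and the original mutual distances are at most $2$. So the average of the new energy is at most $U-\binom s2\ln2+8s$. Jensen's inequality, followed by integration over the other $N-s$ variables, gives
\[
\rho_s\le 2^{-\beta s(s-1)/2}e^{8\beta s}A^s\Lambda_s\quad\text{on }B_1(x)^s .
\]
We have $j^s\le(2s)^s+2^s(j)_s$ for integers $j\ge0$, and $\E(n(x))_s=\int_{B_1(x)^s}\rho_s$. Therefore
\[
\Lambda_s\le(2s)^s+(2\pi Ae^{8\beta})^s\,2^{-\beta s(s-1)/2}\Lambda_s .
\]
For all sufficiently large $s$, depending only on $\beta$, the coefficient of $\Lambda_s$ on the right is at most $1/2$. Hence every moment of $n(x)$ is bounded uniformly in $x$ and $N$.

For $|x|\ge C\sqrt N$, Lemma \ref{energy} gives $\E n(x)^q\le N^qe^{-\beta(|x|-1)^2/32}$. Consequently
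\[
(\E n(x)^q)^{1/q}\le C\omega(x)\qquad\text{for all }x .
\]
Now (\ref{bound}) follows from (\ref{rho-n}), and (\ref{holder}) follows from (\ref{cauchy}) and (\ref{bound}). The bound on $Q$ is Minkowski's inequality.

Finally, some disk of radius $1/2$ contains at least $n_*/C$ charges. So $n_*^q\le C\int n^q$, and $\E n_*^q\le CN$ for every $q$. Apply this with exponent $20q$ and use Jensen's inequality.
\end{proof}

\subsection{Localized translations}
Choose the integer $M$ so that $L=2^{M+1}$ lies in $(N^{1/4}/2,N^{1/4}]$. Fix a unit vector $e$. Let $v$ be a smooth divergence-free field equal to $e$ on $B_1$ and supported in $B_2$. One may take the rotated gradient of a linear function multiplied by a cutoff. For $x\in\D'=B_{\sqrt N-2L}$ put
\[
v_j(y)=v\big(2^{-j}(y-x)\big),\qquad u_x=\frac1M\sum_{j=1}^Mv_j .
\]
Then $u_x=e$ on $B_2(x)$, and $u_x=0$ outside $B_L(x)$. For a vector field $u$ write $\partial_u=\sum_iu(z_i)\cdot\nabla_{z_i}$, and let $S_x=\beta\,\partial_{u_x}U$.

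\begin{lemma}\label{wave}
If $\T$ is a smooth function of the charges, bounded together with its gradient, then $\E\,\partial_{u_x}\T=\E(\T S_x)$. Moreover,
\begin{equation}
\int_{\D'}\E S_x^2\,d^2x\le\frac{CN}{\ln N}.
\label{fisher}
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: integration by parts.}
Let $u$ be any smooth, compactly supported, divergence-free field. At fixed $N$, the derivatives of $U$ along its flow are bounded, because differences of the field compensate the singularities of the logarithm. The flow preserves area. Differentiating the integrals of $\T e^{-\beta U}$ and of $e^{-\beta U}$ along it gives
\[
\E\,\partial_u\T=\beta\,\E(\T\partial_uU),\qquad \E\,\partial_uU=0,\qquad \beta\,\E(\partial_uU)^2=\E\,\partial_u^2U .
\]
Now take $u=u_x$. For $l>j$, the field $v_l$ equals $e$ on the support of $v_j$. Hence
\[
(u\cdot\nabla)u=b+\frac1{M^2}\sum_{j<l}(e\cdot\nabla)v_j,\qquad b=\frac1{M^2}\sum_j(v_j\cdot\nabla)v_j .
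\]
The field $(u\cdot\nabla)u-b$ is divergence-free, so it contributes nothing to $\E\,\partial_u^2U$. It follows that
\begin{equation}
\E S_x^2=\beta\,\E\,\frac{d^2}{dt^2}\Big|_{t=0}U(\Psi_tZ_1,\dots,\Psi_tZ_N),\qquad \Psi_t={\rm id}+tu+\frac{t^2}2b .
\label{second}
\end{equation}
Since $\dv u=0$, we have $\dv b={\rm tr}(Du\,Du)=-2\det Du$. Therefore
\begin{equation}
\det D\Psi_t=1+O(t^3).
\label{det}
\end{equation}
The $Dv_j$ are supported in successive dyadic annuli, so
\begin{equation}
\sup_{B_2(y)}\big(|Du|^2+|Db|\big)\le C\kappa(y),\qquad
\kappa(y)=\frac{1_{B_{2L}(x)}(y)}{M^2(1+|y-x|)^2}.
\label{kappa}
\end{equation}

For small $t$, the map $\Psi_t$ is a diffeomorphism that moves only points of $B_L(x)$. On that disk $\zeta$, $K*\mu$ and $\sigma*\mu$ are constant. Thus only two terms of (\ref{split}) depend on $t$, namely $\sum_{i<j}K(z_i-z_j)$ and $\En/2$. We bound their second derivatives for a fixed configuration of distinct points.

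{\it Step 2: the short-range term.}
We have $|D^jK(z)|\le C|z|^{-j}$ for $j=1,2$, and only pairs at distance at most one contribute. By (\ref{kappa}), the second derivative for such a pair is at most $C\kappa(y)$ for every $y$ within distance $1/2$ of its midpoint. Both charges lie in $B_1(y)$. Averaging over these $y$ and summing over the pairs gives the bound $C\int\kappa n^2$.

{\it Step 3: the field energy.}
Let $\nu_t$, $h_t$, $\En_t$ belong to the displaced configuration. Pull the charge back by $\Psi_t$:
\[
\hat\nu_t(y)=\nu_t(\Psi_ty)\det D\Psi_t(y)
=\Big[\sum_i\sigma(\Psi_ty-\Psi_tz_i)-\sigma*\mu(y)\Big]\det D\Psi_t(y).
\]
By (\ref{det}),
\[
\hat\nu_t=\nu+t\sum_if_i+\frac{t^2}2\sum_i\tilde f_i+O(t^3).
\]
With $\delta u=u(y)-u(z_i)$ and $\delta b=b(y)-b(z_i)$, the coefficients are
\[
f_i=\nabla\sigma(y-z_i)\cdot\delta u,\qquad
\tilde f_i=D^2\sigma(y-z_i)[\delta u,\delta u]+\nabla\sigma(y-z_i)\cdot\delta b .
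\]
They are supported in $B_{1/2}(z_i)$. They have integral zero, by (\ref{det}) and the identity $\int\sigma(\Psi_ty-\Psi_tz_i)\det D\Psi_t(y)\,d^2y=1$. The remainder also has integral zero, and its support stays in a bounded set.

A bounded function $f$ of integral zero on a square of side $d$ is the divergence of a field supported in that square and bounded by $2d\|f\|_\infty$ in each component. Indeed, let $\bar f(y_1)$ be the average of $f$ over the second coordinate. Take as components the primitives of $\bar f$ in $y_1$ and of $f-\bar f$ in $y_2$, starting from the edges.

Apply this to $f_i$ and $\tilde f_i$ on the unit square centred at $z_i$, and to the remainder on a large square. Using (\ref{kappa}), we obtain a field
\[
\hat J_t=\nabla h+tJ_1+\frac{t^2}2J_2+O(t^3),\qquad -\dv\hat J_t=2\pi\hat\nu_t,
\]
with $|J_1|\le C\kappa^{1/2}n$ and $|J_2|\le C\kappa n$.

Define $J_t$ by $J_t\circ\Psi_t=D\Psi_t\hat J_t/\det D\Psi_t$. Changing variables against a test function shows that $-\dv J_t=2\pi\nu_t$. Thus $J_t-\nabla h_t$ is divergence-free. It is orthogonal to $\nabla h_t$ in $L^2$, since $h_t=O(1/|y|)$ at infinity. Therefore
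\[
2\pi\En_t\le\int|J_t|^2=\int\frac{|D\Psi_t\hat J_t|^2}{\det D\Psi_t},
\]
with equality at $t=0$. The function $\En_t$ is smooth in $t$. Adding the inequalities for $t$ and $-t$ and comparing the terms of order $t^2$ gives
\begin{eqnarray*}
\pi\frac{d^2\En_t}{dt^2}\Big|_{t=0}
&\le&\int|J_1+Du\,\nabla h|^2+\int\nabla h\cdot(J_2+2Du\,J_1+Db\,\nabla h)\\
&\le& C\int\kappa\,(|\nabla h|^2+n^2).
\end{eqnarray*}

{\it Step 4: averaging over the centre.}
By (\ref{second}) and Steps 2 and 3,
\[
\E S_x^2\le C\int\kappa(y)\,\E\big(|\nabla h(y)|^2+n(y)^2\big)d^2y .
\]
For fixed $y$, the integral of $\kappa(y)$ over $x$ is at most $CM^{-2}\ln L\le C/\ln N$. Lemmas \ref{energy} and \ref{corr} give $\E\int(|\nabla h|^2+n^2)\le CN$. This proves (\ref{fisher}).
\end{proof}

\subsection{Slow variation of the density}
Put $\mathcal N=N^{(k-1)m}$ and $F=(N)_{km}f_{N,m}/\mathcal N$. Then $F=(1+O(1/N))N^mf_{N,m}$. An {\it array} ${\bf I}=(I_1,\dots,I_m)$ is a list of $m$ disjoint tuples, and $W_{\bf I}=(W_{I_1},\dots,W_{I_m})$. For a test function $\varphi$ on $\C^m$,
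\begin{equation}
\mathcal N\,(F*\varphi)(w)=\E\sum_{\bf I}\varphi(w-W_{\bf I}).
\label{campbell}
\end{equation}
Solve the equation $W_{I_r}=w_r$ for the first variable of each tuple. Then $\mathcal NF(w)$ is $|a_1|^{-2m}$ times the integral of $\rho_{km}$ over the other $(k-1)m$ variables. By (\ref{bound}) and (\ref{holder}),
\begin{equation}
F\le C,\qquad |F(w)-F(w')|\le C|w-w'|^\alpha .
\label{Fholder}
\end{equation}

We shall use the following counting rule. Suppose that $|W_I-w|\le CR$ with $R\ge1$, and that all entries of $I$ but one are given. The last charge is then confined to a disk of radius $C'R$, so it can be chosen in at most $C''R^2n_*$ ways. Since $k\ge3$, this last entry can be selected in each tuple of an array so as to avoid any two prescribed positions.

\begin{lemma}\label{slow}
If $\varphi$ is smooth and supported in $B_1^m$, then
\[
\|\nabla(F*\varphi)\|_\infty\le C\|\varphi\|_\infty(\ln N)^{-1/2}+C\|\nabla\varphi\|_\infty N^{-1/5}.
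\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the derivative $\partial$ with respect to $w_1$ in the direction $a_1e$, where $e$ is an arbitrary unit vector. Fix $w$. Call an array {\it active} if $w-W_{\bf I}\in B_1^m$, and denote its first label by $i_1$. Put
\[
\T_x=\sum_{\bf I}\sigma(Z_{i_1}-x)\,\varphi(w-W_{\bf I}).
\]
Consider an array for which $|Z_{i_1}|\le\sqrt N-3L$ and no other charge of the array is within distance $L+1$ of $Z_{i_1}$. Whenever $Z_{i_1}\in B_{1/2}(x)$, the field $u_x$ equals $e$ at $Z_{i_1}$ and vanishes at the other charges of the array. Since $\int\sigma=1$ and $\int\nabla\sigma=0$, this array contributes exactly $-\partial\varphi(w-W_{\bf I})$ to $\int_{\D'}\partial_{u_x}\T_x\,d^2x$.

Every other active array contributes at most $C\|\nabla\varphi\|_\infty$ in absolute value. By the counting rule, the number of these exceptional arrays is at most
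\begin{equation}
C\,\frac{\mathcal N}N\,n_*^m\,(N_{\rm out}+L^2n_*),
\label{exceptional}
\end{equation}
where $N_{\rm out}$ is the number of charges outside $B_{\sqrt N-3L}$.

To bound $N_{\rm out}$, take $0\le\chi\le1$ equal to one on $B_{\sqrt N-5L}$ and to zero outside $B_{\sqrt N-4L}$, with $|\nabla\chi|\le C/L$. Then
\[
N-N_{\rm out}\ge\int\chi\,(\sigma*X)\ge(\sqrt N-5L)^2-\frac1{2\pi}\|\nabla\chi\|_2\|\nabla h\|_2 .
\]
So $N_{\rm out}\le CN^{3/4}+CN^{1/8}\En^{1/2}$. By Lemma \ref{energy}, (\ref{moments}) and the Cauchy--Schwarz inequality, the expectation of (\ref{exceptional}) is at most $C\mathcal NN^{-1/5}$. Equation (\ref{campbell}) and Lemma \ref{wave} now give
\begin{equation}
\mathcal N\,|\partial(F*\varphi)(w)|\le\Big|\int_{\D'}\E(\T_xS_x)\,d^2x\Big|+C\mathcal N\|\nabla\varphi\|_\infty N^{-1/5}.
\label{ibp}
\end{equation}

It remains to bound $\T_x$. For every $y\in\C$,
\begin{eqnarray}
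& &\#\{(i,j):|a_2Z_i+a_3Z_j-y|\le1\}\nonumber\\
& &\qquad\le C\int n(z)\,X\Big(B_C\Big(\frac{y-a_2z}{a_3}\Big)\Big)d^2z\le CNQ.
\label{pairs}
\end{eqnarray}
For the first inequality, note that each such pair is counted by the integrand for all $z\in B_1(Z_i)$. For the second, cover $B_C$ by finitely many unit disks and use the Cauchy--Schwarz inequality.

Apply (\ref{pairs}) to the second and third entries of every tuple. The label $i_1$ has at most $n(x)$ choices, and each remaining label has at most $N$. Hence
\[
|\T_x|\le C\|\varphi\|_\infty\,n(x)\,Q^m\,\frac{\mathcal N}N,\qquad
\int\E\T_x^2\,d^2x\le C\|\varphi\|_\infty^2\,\frac{\mathcal N^2}N\,\E Q^{2m+1}.
\]
By (\ref{moments}), (\ref{fisher}) and the Cauchy--Schwarz inequality, the first term on the right of (\ref{ibp}) is at most $C\mathcal N\|\varphi\|_\infty(\ln N)^{-1/2}$.
\end{proof}

\subsection{Averages over large disks}
Put $\varphi_R=\sigma_R*\sigma_{|a_1|}*\dots*\sigma_{|a_k|}$. For $R\ge1$ this is a probability density bounded by $CR^{-2}$ and supported in $B_{CR}$.

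\begin{lemma}\label{coarse}
For $1\le R\le N^{1/4}$ and all $w\in\C^m$,
\[
\Big|F*\varphi_R^{\otimes m}(w)-\prod_{r=1}^mg\big(w_r/\sqrt N\big)\Big|\le\frac CR .
\]
\end{lemma}

\begin{proof}
Let $\tau_j$ and $\bar\tau_j$ be the densities of the images of $\sigma*X$ and $\sigma*\mu$ under $z\mapsto a_jz$. For $y\in\C$ define
\[
\Xi(y)=N^{1-k}\sum_{i_1,\dots,i_k}\varphi_R\big(y-\ell(Z_{i_1},\dots,Z_{i_k})\big)
=N^{1-k}\,\sigma_R*\tau_1*\dots*\tau_k(y),
\]
where repeated labels are allowed.

By the counting rule, the terms of $\prod_r\Xi(w_r)$ in which two given positions carry the same label sum to at most $Cn_*^m/N$. So (\ref{campbell}) and (\ref{moments}) give
\begin{equation}
F*\varphi_R^{\otimes m}(w)=\E\prod_r\Xi(w_r)+O(N^{-1/2}).
\label{product}
\end{equation}

Replace the $\tau_j$ in $\Xi$ by $\bar\tau_j$, one at a time. The final result is the convolution of $\varphi_R$ with $g(\cdot/\sqrt N)$, which equals $g(y/\sqrt N)+O(R/\sqrt N)$. Since $2\pi\nu=-\dv\nabla h$,
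\[
\|\sigma_R*(\tau_j-\bar\tau_j)\|_2\le C\|\nabla\sigma_{R/|a_j|}\|_1\|\nabla h\|_2\le C\En^{1/2}/R .
\]
Each of the other factors has mass $N$ and $L^2$ norm at most $C(NQ)^{1/2}$, where we used $Q\ge\pi$. Use the $L^2$ norm for one of them and the mass for the remaining $k-2$. Young's inequality gives
\[
\sup_y\big|\Xi(y)-g(y/\sqrt N)\big|\le\frac CR\Big(1+\sqrt{Q\En/N}\Big).
\]
All moments of the bracket are bounded, by Lemmas \ref{energy} and \ref{corr}. Inserting this in (\ref{product}) proves the lemma.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{local}]
Let $1/\ln N\le\delta\le1$ and $F_\delta=F*\sigma_\delta^{\otimes m}$. By (\ref{Fholder}), $|F-F_\delta|\le C\delta^\alpha$. By Lemma \ref{slow}, $|\nabla F_\delta|\le C\delta^{-2m}(\ln N)^{-1/2}$. Hence
\[
|F_\delta-F_\delta*\varphi_R^{\otimes m}|\le CR\,\delta^{-2m}(\ln N)^{-1/2}.
\]
By Lemma \ref{coarse} and the Lipschitz continuity of $g$, the function $F_\delta*\varphi_R^{\otimes m}$ is within $C/R$ of $\prod_rg(w_r/\sqrt N)$. The total error is at most
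\[
C\big(\delta^\alpha+R\,\delta^{-2m}(\ln N)^{-1/2}+R^{-1}\big).
\]
Choose $\delta^\alpha=R^{-1}=(\ln N)^{-c_m}$. All three terms are then equal.
\end{proof}

For the other two theorems we need a bound for overlapping tuples. Regard $W_I$ as a linear form on $\C^N$, whose support has exactly $k$ elements. Fix a pattern of coincidences among the labels of $r$ tuples. Suppose that it involves $s$ different labels and that the $r$ forms are linearly independent. Then
\begin{equation}
\E\,\#\{(I_1,\dots,I_r)\text{ of this pattern}:W_{I_1},\dots,W_{I_r}\in\Omega\}\le CN^{s-r}|\Omega|^r .
\label{overlap}
\end{equation}
Indeed, the left side is an integral of $\rho_s$. Choose $r$ variables on which the forms have a nonzero minor, and replace them by the values of the forms. Then use (\ref{bound}) to integrate over the other $s-r$ variables.

\begin{proof}[Proof of Theorem \ref{lln}]
Put $\Lambda=N^{k-1}|\Omega|$ and $\bar\xi=N^{k-1}\int_\Omega g(w/\sqrt N)d^2w\le C\Lambda$. Theorem \ref{local} with $m=1$ gives $\E\xi(\Omega)=\bar\xi+O(\Lambda(\ln N)^{-c_1})$.

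The square $\xi(\Omega)^2$ counts pairs of tuples, which are of three kinds.
\begin{itemize}
\item Disjoint pairs contribute $\bar\xi^2+O(\Lambda^2(\ln N)^{-c_2})$ to the expectation, by Theorem \ref{local} with $m=2$.
\item Overlapping pairs with independent forms contribute at most $CN^{2k-3}|\Omega|^2=C\Lambda^2/N$, by (\ref{overlap}).
\item Pairs with proportional forms have the same support, so they contribute at most $k!\,\E\xi(\Omega)\le C\Lambda$.
\end{itemize}
Expanding $\E(\xi(\Omega)-\bar\xi)^2$ and using $c_1\ge c_2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
The group $\Gamma$ acts freely on tuples, and $\gamma$ multiplies $W_I-w_N$ by $\lambda_\gamma$. So $\eta_t=\xi(w_N+\varepsilon_N\Omega_t)/|\Gamma|$ is a number of orbits.

Let $m=m_1+\dots+m_s$. The product $|\Gamma|^m\prod_t(\eta_t)_{m_t}$ counts lists $(I_1,\dots,I_m)$ of tuples from different orbits, in which the first $m_1$ values $W_{I_r}$ lie in $w_N+\varepsilon_N\Omega_1$, the next $m_2$ lie in $w_N+\varepsilon_N\Omega_2$, and so on. Since $N^{k-1}\varepsilon_N^2=1$, Theorem \ref{local} shows that the expected number of such lists with disjoint tuples tends to $\prod_t(g(x)|\Omega_t|)^{m_t}$.

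For large $N$, no two forms in a counted list are proportional. Suppose that $W_{I'}\equiv\lambda W_I$. Then $I'$ is a permutation of $I$. As the orbits are different, $\lambda w_N\ne w_N$, and so $|w_N|\ge1$. There are only finitely many possible $\lambda$, so $|\lambda w_N-w_N|$ is bounded below by a positive constant. Hence $W_I$ and $W_{I'}$ cannot both be within $O(\varepsilon_N)$ of $w_N$.

Consider now a pattern in which the tuples are not all disjoint and no two forms are proportional. Select among its forms a basis of their span, consisting of $r$ forms. Every label of the pattern occurs in this basis, so the number $s'$ of labels is at most $kr$.

Suppose that $s'=kr$. Then the basis tuples are disjoint. A combination involving two or more of them has at least $2k$ labels in its support, so any further form would be proportional to a basis form. Thus $r=m$ and all the tuples are disjoint, contrary to assumption.

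Therefore $s'\le kr-1$. By (\ref{overlap}), the pattern contributes at most
\[
CN^{s'-r}\varepsilon_N^{2r}=CN^{s'-kr}\le C/N .
\]
There are finitely many patterns. Hence all mixed factorial moments of $(\eta_t)$ converge to those of the stated independent Poisson variables, which implies convergence in distribution.
\end{proof}

\section{Conclusions}
We return to $\ell=\Delta^p$ with $p\ge2$, and show that $g$ has its only maximum at the origin.

For odd $p$ the moduli of the coefficients occur in pairs. So $g=g_1*g_1$ with $g_1$ radial, square integrable and compactly supported. The Cauchy--Schwarz inequality gives $g(x)<g(0)$ for $x\neq0$.

For even $p$ remove the middle coefficient, whose modulus is $a=\binom p{p/2}\le2^{p-1}$. By the same argument, the density $g_0$ of the remaining sum has its only maximum at zero. It is radial, and it is log-concave because convolution preserves log-concavity \cite{Prekopa}. It is therefore strictly decreasing in $|y|$ on the disk $|y|<2^p-a$ where it is positive, and $2^p-a\ge a$. Since $g(x)=(\pi a^2)^{-1}\int_{B_a(x)}g_0$, we again get $g(x)<g(0)$ for $x\ne0$.

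Together with Theorem \ref{local}, this gives the following form of the homogenization law.

{\it At every positive temperature and for every order $p\ge2$, the density $f_{N,1}$ of $\Delta^pZ_1$ satisfies
\[
f_{N,1}(0)\ge\big(1-C(\ln N)^{-c_1}\big)\max_wf_{N,1}(w),
\]
and all its global maxima lie within $o(\sqrt N)$ of the origin.}

This statement is asymptotic. We do not prove that the maximum is exactly at the origin for finite $N$, and we do not claim that the logarithmic rate is optimal.

Theorems \ref{lln} and \ref{poisson} show that homogeneity also holds within a single spectrum, on every scale down to the distance between neighbouring differences. The smallest first difference has order $N^{-1/(2+\beta)}$ \cite{Thoma}, and so depends on the temperature. The smallest difference of order $p\ge2$ has order $N^{-p/2}$, and its limit law (\ref{order}) is the same at all temperatures, whether or not the gas has a crystalline phase.

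\section{Acknowledgements}
The problem is due to Duras \cite{Duras2000,Duras2003}. Lemmas \ref{energy} and \ref{corr} are variants of known estimates, and their proofs are included for completeness. The splitting of the energy follows Sandier and Serfaty \cite{Sandier}. Boundedness of the correlation functions and the averaging over circles are due to Thoma \cite{Thoma}. The use of holomorphic estimates at general $\beta$ follows Ameur \cite{Ameur} and Ameur and Troedsson \cite{Troedsson}.

The idea behind Lemma \ref{wave} goes back to Mermin \cite{Mermin} and to Fr\"ohlich and Pfister \cite{Frohlich}, and for Coulomb systems to Alastuey and Jancovici \cite{Alastuey}. Area-preserving localized translations of the plasma were used by Lebl\'e \cite{LebleHU,LebleDLR}. Transport of the electric field was developed by Lebl\'e and Serfaty \cite{LebleSerfaty} and by Serfaty \cite{Serfaty}.

\begin{thebibliography}{99}
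\bibitem{Ginibre} Ginibre J 1965 J. Math. Phys. {\bf 6} 440--449
\bibitem{Haake} Haake F 1990 {\it Quantum Signatures of Chaos} (Berlin: Springer-Verlag)
\bibitem{Duras2000} Duras M M 2000 J. Opt. B: Quantum Semiclass. Opt. {\bf 2} 287--291, arXiv:cond-mat/0211667
\bibitem{Duras2003} Duras M M 2003 {\it Dynamics of complex quantum systems with energy dissipation} (arXiv preprint, January 2003)
\bibitem{Sa} S\'a L, Ribeiro P and Prosen T 2020 Phys. Rev. X {\bf 10} 021019
\bibitem{Akemann} Akemann G, Angermann G, Ayg\"un N, Mielke A, P\"a{\ss}ler P, Raitzig C and Winkler T 2026 {\it Three non-Hermitian random matrix universality classes of complex edge statistics: Spacing ratios and distributions}, arXiv:2603.28457
\bibitem{Kawabata} Kawabata K 2026 {\it Exact probability distributions of complex spacing ratios in non-Hermitian random matrices}, arXiv:2609.35230
\bibitem{Shi} Shi D and Jiang Y 2012 {\it Smallest gaps between eigenvalues of random matrices with complex Ginibre, Wishart and universal unitary ensembles}, arXiv:1207.4240
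\bibitem{Charlier} Charlier C 2025 {\it Smallest gaps of the two-dimensional Coulomb gas}, arXiv:2507.23502
\bibitem{Thoma} Thoma E 2022 {\it Overcrowding and separation estimates for the Coulomb gas}, arXiv:2210.05902
\bibitem{Riddell} Riddell J and Pagliaroli N 2023 {\it No-resonance conditions, random matrices, and quantum chaotic models}, arXiv:2307.05417
\bibitem{LebleDLR} Lebl\'e T 2024 {\it DLR equations, number-rigidity and translation-invariance for infinite-volume limit points of the 2DOCP}, arXiv:2410.04958
\bibitem{LebleHU} Lebl\'e T 2021 {\it The two-dimensional one-component plasma is hyperuniform}, arXiv:2104.05109
\bibitem{Prekopa} Pr\'ekopa A 1973 Acta Sci. Math. (Szeged) {\bf 34} 335--343
\bibitem{Sandier} Sandier E and Serfaty S 2015 Ann. Probab. {\bf 43} 2026--2083
\bibitem{Ameur} Ameur Y 2018 Commun. Math. Phys. {\bf 359} 1079--1089
\bibitem{Troedsson} Ameur Y and Troedsson E 2024 {\it Remarks on the one-point density of Hele-Shaw $\beta$-ensembles} (arXiv preprint)
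\bibitem{Mermin} Mermin N D 1968 Phys. Rev. {\bf 176} 250--254
\bibitem{Frohlich} Fr\"ohlich J and Pfister C 1981 Commun. Math. Phys. {\bf 81} 277--298
\bibitem{Alastuey} Alastuey A and Jancovici B 1981 J. Stat. Phys. {\bf 24} 443--449
\bibitem{LebleSerfaty} Lebl\'e T and Serfaty S 2018 Geom. Funct. Anal. {\bf 28} 443--508
\bibitem{Serfaty} Serfaty S 2023 Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 59} 1074--1142
\end{thebibliography}
\end{document}
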